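\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\sym}{sym}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{notation}[defn]{Notation}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\allowdisplaybreaks

\title{Quantum non-integrability of the Camassa--Holm and Hunter--Saxton equations}
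\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2003, Khesin and Misio\l{}ek showed that the shift of argument method on the Virasoro algebra produces three rotation-invariant integrable systems: the Korteweg--de Vries, Camassa--Holm and Hunter--Saxton equations. The first is known to remain integrable after quantization in the enveloping algebra. We prove that the other two do not. For every central charge and every $k\neq-1,-4,-9,\dots$, an operator of finite order in the Virasoro generators that commutes with $L_0$ and with $\sum_{n\geq1}L_{-n}L_n/(n^2+k)$ is a polynomial in these two operators. In particular, Vinberg's quantization problem has a negative answer for the Virasoro algebra. The proof determines all polynomial first integrals of the classical equations, computes a one-loop anomaly for each of them, and shows that no counterterm removes it.
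\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the late 1980s, the Korteweg--de Vries (KdV) hierarchy has been the model for the quantization of soliton equations. Its phase space is the dual of the Virasoro algebra, and its Hamiltonians are the symbols of commuting elements of the completed enveloping algebra. The first of these elements were found by Sasaki and Yamanaka \cite{SY} and by Eguchi and Yang \cite{EY}. Feigin and Frenkel proved that all of them exist \cite{FF96}, and Bazhanov, Lukyanov and Zamolodchikov began the study of their spectrum \cite{BLZ}.

\medskip

These results belong to a general problem. The shift of argument method of Mishchenko and Fomenko \cite{MF} attaches a Poisson commutative algebra of functions on $\mathfrak g^*$ to a Lie algebra $\mathfrak g$ and a point of $\mathfrak g^*$. Vinberg \cite{Vin} asked whether it lifts to a commutative subalgebra of the enveloping algebra. For semisimple $\mathfrak g$ and a regular point it does \cite{Ryb,FFT}. Feigin and Frenkel formulated the same problem for soliton hierarchies \cite{FF07}. For arbitrary finite-dimensional Lie algebras, \cite[Problem~7.12]{BMMT} asks for a construction or an obstruction.

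\medskip

For the Virasoro algebra, the rotation-invariant systems given by this method were listed by Khesin and Misio\l{}ek \cite{KM}. They are the Euler equations with inertia operator $\alpha-\beta\partial_x^2$. The case $\beta=0$ is KdV, the case $\alpha=0$ is the Hunter--Saxton equation \cite{HS}, and the general case is the Camassa--Holm equation \cite{CH}. Up to a polynomial in $L_0$, the quantum Hamiltonian is
\begin{equation}\label{eq:family}
\sum_{n\geq1}\frac{L_{-n}L_n}{\alpha+\beta n^2}.
\end{equation}
To our knowledge, it was not known for any $\beta\neq0$ whether this operator has higher integrals of motion.

\medskip

In this paper we show that it has none. The argument has three parts.
\begin{enumerate}
\item The classical first integrals that are translation invariant and of finite degree are exactly the elements of the shift of argument algebra. No regularity is imposed on their Fourier coefficients.
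\item Each of them has an explicit anomaly, which has to be a time derivative if the integral is to survive quantization. For the cubic integral it is a multiple of $\int u_x^3\,dx$.
\item The anomaly is a time derivative only for polynomials in the momentum and the energy.
\end{enumerate}

\medskip

The anomaly has a simple origin. The second derivative of a Camassa--Holm integral decays as the inverse square of the frequency, so that passing from symmetric to normal ordering is logarithmically divergent. A cut-off is not invariant under the flow, which moves the points of the circle, and a finite term survives when the cut-off is removed. The second derivatives of the local KdV integrals are polynomial in the frequency, and this effect is absent.

\medskip

Logarithmic divergences of this kind are known for Virasoro Wilson lines \cite{BDHK}, and an anomaly in a conserved charge is known for the $\mathbb{CP}^{n}$ model \cite{AAG}. Our obstruction is an infinite-dimensional instance of the first anomaly class of Garay and van Straten \cite{GvS}, and the conclusion is of the type obtained for spin chains by Shiraishi \cite{Shi}. The proof uses several known ideas: Gasymov's potentials with only positive harmonics \cite{Gas}, Poincar\'e's resonance test in the form of Zakharov and Schulman \cite{ZS}, the analysis of shifted poles in multivariate recurrences \cite{AP}, and the transformation of the Hunter--Saxton equation into the sinh-Gordon equation \cite{DP}.

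\subsection{Outline of the paper}
Section~\ref{sec:classical} recalls the classical hierarchy, and Section~\ref{sec:quantum} defines the quantum algebra. The results are collected in Section~\ref{sec:main}. The three parts of the argument occupy Sections~\ref{sec:anomaly}--\ref{sec:nonexact}, and one computation is postponed to Section~\ref{sec:technical}.

\subsection{The Camassa--Holm hierarchy}\label{sec:classical}

\begin{notation}
Throughout, $c\in\CC$ and $k\in\CC\setminus\{-1,-4,-9,\dots\}$ are fixed, and
\[
f(n)=\frac1{n^2+k},\qquad \omega(n)=nf(n).
\]
For a list or a partition $\mu$ we write $|\mu|=\sum\mu_i$ and $\omega(\mu)=\sum\omega(\mu_i)$.
\end{notation}

\subsubsection{Polynomial functionals}
Let $\ell_n$, $n\in\ZZ$, be commuting variables. The monomial $\ell_{n_1}\cdots\ell_{n_d}$ has \emph{degree} $d$ and \emph{weight} $\sum n_i$.

\begin{defn}
Let $\cS^d$ be the space of arbitrary, possibly infinite, linear combinations of monomials of degree $d$ and weight $0$. The algebra of \emph{polynomial functionals} is $\cS=\bigoplus_d\cS^d$.
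\end{defn}

Put $z=e^{\mathrm ix}$, $D=z\,d/dz$ and $A=D^2+k$, and let $\av{\cdot}$ denote the constant term in $z$. With $\partial_a=\partial/\partial\ell_a$, set
\[
m=\sum_n\ell_nz^n,\qquad u=\sum_{n\neq0}f(n)\ell_nz^n,\qquad \delta F=\sum_a(\partial_aF)z^{-a}.
\]
In these series the coefficient of $z^n$ has weight $n$, so they can be multiplied. Vector fields have the bracket $[v,v']=vDv'-v'Dv$ and act by $\cL_vm=2mDv+vDm$. Integration by parts gives
\begin{equation}\label{eq:parts}
\av{v'\cL_vm}=-\av{m[v,v']}=-\av{v\cL_{v'}m}.
\end{equation}
The two Poisson brackets on $\cS$ are
\begin{align*}
\{F,G\}&=\sum_{a,b}(a-b)\ell_{a+b}\,\partial_aF\,\partial_bG=\av{m[\delta F,\delta G]},\\
\{F,G\}_0&=\sum_a(a^3+ka)\,\partial_aF\,\partial_{-a}G=\av{\delta F\cdot AD\,\delta G}.
\end{align*}
Each coefficient of a bracket involves finitely many coefficients of $F$ and $G$. The Hamiltonian and its flow are
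\[
H=\sum_{n\geq1}f(n)\ell_{-n}\ell_n,\qquad T=-\{H,\cdot\},\qquad Tm=\cL_um .
\]
After rescaling time, this is $m_t=2mu_x+um_x$ with $m=\ell_0+ku-u_{xx}$. For $k>0$ it is the Camassa--Holm equation on a circle of length $2\pi\sqrt k$, in a moving frame. For $k=0$ it is the Hunter--Saxton equation, in the generalized form of \cite{KLM} when $\ell_0\neq0$.

Every $F\in\cS$ has weight zero, and $ADu=Dm$. Therefore
\begin{equation}\label{eq:weightzero}
\av{mD\delta F}=0,\qquad \{H,F\}_0=0 .
\end{equation}

\subsubsection{The first integrals}
Let $\Delta(\lambda)$ be the trace of the monodromy of
\[
\psi_{xx}=\big(\tfrac k4-\tfrac\lambda2m\big)\psi
\]
over the period $2\pi$, see \cite{CM}. Its coefficient of $\lambda^j$ lies in $\cS^j$. Let $\Psi(x,y)$ be the solution in $x$ with value $0$ and derivative $1$ at $x=y$, and let $\gamma(x)=\Psi(x+2\pi,x)$. Variation of constants and the third order equation for a product of two solutions give
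\begin{equation}\label{eq:lenard}
\delta\Delta=-\pi\lambda\gamma,\qquad AD\gamma=\lambda\cL_\gamma m .
\end{equation}
Thus $\lambda\{F,\Delta(\lambda)\}=\{F,\Delta(\lambda)\}_0$ for all $F$. By skew-symmetry, $\{\Delta(\lambda),\Delta(\lambda')\}=0$.

Let $\Delta^0$ and $\gamma^0$ be the values of $\Delta$ and $\gamma$ at the constant field $m=\ell_0$. The series $\gamma^0\in\CC[[\lambda\ell_0]]$ is invertible, because its constant term is $2\sinh(\pi\sqrt k)/\sqrt k\neq0$ (equal to $2\pi$ for $k=0$).

\begin{defn}
Define the fields $v_i$ and the functionals $H_j\in\cS^j$ by
\[
\frac{\gamma}{\gamma^0}=\sum_{i\geq0}\lambda^iv_i,\qquad \frac{\Delta^0-\Delta}{\pi\lambda\gamma^0}=\sum_{j\geq2}\lambda^{j-1}H_j .
\]
The \emph{shift of argument algebra} is $\cA=\CC[\ell_0,H_2,H_3,\dots]\subset\cS$. For $j\geq2$, the derivation $T_j$ is defined by $T_jm=\cL_{v_{j-1}}m$.
\end{defn}

By \eqref{eq:lenard} we have $v_0=1$, $v_1=u$, $H_2=H$ and $T_2=T$, and $\delta H_j-v_{j-1}$ does not depend on $z$. The algebra $\cA$ is generated by the coefficients of $\Delta$. It is Poisson commutative and is annihilated by every $T_j$.

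\subsection{Background on the completed enveloping algebra}\label{sec:quantum}
Let $L_n$ be the Virasoro generators with central charge $c$. The elements $\hat\ell_n=L_n-\delta_{n,0}\,c(1+k)/24$ satisfy
\[
[\hat\ell_a,\hat\ell_b]=(a-b)\hat\ell_{a+b}+\frac c{12}(a^3+ka)\delta_{a+b,0}.
\]
For $n_1\leq\dots\leq n_d$, put $\no{\ell_{n_1}\cdots\ell_{n_d}}=\hat\ell_{n_1}\cdots\hat\ell_{n_d}$. In the weight zero part of the enveloping algebra, the ordered monomials whose positive indices add up to at least $N$ span a two-sided ideal. So the product extends by continuity to
\[
\cU=\{\no F\mid F\in\cS\}.
\]
This is the algebra of operators of finite order that commute with $L_0$. It acts on every highest weight module and contains the local quantum KdV Hamiltonians. The \emph{symbol} of $\no F$ is the top degree part of $F$, and its degree is the \emph{order} of $\no F$. Any operator with symbol $H$ differs by a linear combination of $L_0$ and $1$ from
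\[
\widehat H=\sum_{n\geq1}\frac{L_{-n}L_n}{n^2+k}.
\]

\section{Main statements}\label{sec:main}

\subsection{The quantum integrals of motion}

\begin{thm}\label{thm:main}
The centralizer of $\widehat H$ in $\cU$ is $\CC[L_0,\widehat H]$.
\end{thm}

We deduce this theorem in Section~\ref{sec:statement-anomaly} from the three theorems below.

\begin{cor}
No commutative subalgebra of $\cU$ has $\cA$ as its algebra of symbols. If $\alpha+\beta n^2\neq0$ for all $n\geq1$, then the operator \eqref{eq:family} commutes with an element of $\cU$ that is not a polynomial in itself and $L_0$ if and only if $\beta=0$.
\end{cor}

\begin{proof}
Such a subalgebra would centralize $\widehat H$ and contain an operator with symbol $H_3$, which is not in $\CC[\ell_0,H]$ by Theorem~\ref{thm:classical}. For $\beta\neq0$ take $k=\alpha/\beta$. For $\beta=0$ take the cubic quantum KdV Hamiltonian \cite{SY,BLZ}.
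\end{proof}

\subsection{The classical integrals of motion}
The classical centralizer, in contrast, has infinitely many generators.

\begin{thm}\label{thm:classical}
The elements $\ell_0,H_2,H_3,\dots$ are algebraically independent, and the kernel of $T$ on $\cS$ is $\cA$.
\end{thm}

The proof is given in Section~\ref{sec:classification}.

\subsection{The anomaly}\label{sec:statement-anomaly}

\begin{defn}
The \emph{anomaly} of $F\in\cA$ is
\[
Y_F=\sum_{j\geq3}\frac{\partial F}{\partial H_j}\,Y_j,\qquad Y_j=\av{m\,v_{j-2}\,Du}\in\cS^j .
\]
For example, $Y_3=-\frac12\av{(Du)^3}$.
\end{defn}

\begin{thm}\label{thm:anomaly}
Let $\widehat F\in\cU$ have symbol $F\in\cA\cap\cS^d$. Then, for some $X\in\cS^{d-1}$,
\[
[\widehat H,\widehat F]=\no{Y_F-TX}+\text{terms of order less than }d .
\]
\end{thm}

\begin{thm}\label{thm:nonexact}
If $F\in\cA\cap\cS^d$ and $Y_F\in T\cS^{d-1}$, then $F\in\CC[\ell_0,H]$.
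\end{thm}

These two theorems are established in Sections~\ref{sec:anomaly} and~\ref{sec:nonexact}, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\widehat F$ commute with $\widehat H$. Its symbol $F$ satisfies $TF=0$, so $F\in\cA$ by Theorem~\ref{thm:classical}. Theorems~\ref{thm:anomaly} and~\ref{thm:nonexact} give $F\in\CC[\ell_0,H]$. Subtract the corresponding polynomial in $L_0$ and $\widehat H$, and conclude by induction on the order.
\end{proof}

\begin{rem}
The case $F=H_3$ of Theorem~\ref{thm:nonexact} can be checked by hand. Up to a multiple of $\ell_0^2$, write $X=\sum_{n\geq1}n^{-1}P(n)f(n)\ell_{-n}\ell_n$. Applying $\partial_a\partial_b\partial_{-a-b}$ to $TX=Y_3$ gives
\[
(a^2+ab+b^2+3k)\big(P(a+b)-P(a)-P(b)\big)=3ab(a+b),\qquad a,b\geq1 .
\]
Divide by the first factor, add the equations for $(1,1)$ and $(2,2)$, and subtract those for $(1,2)$ and $(1,3)$. The result is the contradiction
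\[
0=\frac{2160}{(3+3k)(7+3k)(12+3k)(13+3k)} .
\]
\end{rem}

\subsection{Formal corrections}
Correcting the Hamiltonian by terms of higher degree does not help. For $F\in\cS^d$ and $G\in\cS^{d'}$, write $\no F\,\no G=\no{\sum_iP_i}$ with $P_i\in\cS^{d+d'-i}$. Then $F\star G=\sum\hbar^iP_i$ defines a star product on $\cS[[\hbar]]$ that quantizes $\{\cdot,\cdot\}$.

\begin{cor}
Let $F\in\cA\cap\cS^d$ lie outside $\CC[\ell_0,H]$. Then no two elements $H+\hbar H'+\cdots$ and $F+\hbar F'+\cdots$ of $\cS[[\hbar]]$ commute for $\star$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:anomaly}, the coefficient of $\hbar^2$ in the commutator is $Y_F-TX-TF'+\{H',F\}$ for some $X\in\cS^{d-1}$. Only the linear part of $H'$ contributes in degree $d$, and it is a multiple of the central element $\ell_0$. So the degree $d$ part is non-zero by Theorem~\ref{thm:nonexact}.
\end{proof}

\begin{rem}
Some condition such as finite order is needed for the problem to have content, since $\widehat H$ acts on each weight space of a Verma module by a finite matrix. We make no claim about Hamiltonians that are not polynomial in $m$, or about the quantization of the constant bracket $\{\cdot,\cdot\}_0$.
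\end{rem}

\section{Proof of the anomaly formula}\label{sec:anomaly}

Here we prove Theorem~\ref{thm:anomaly}. We first find the second derivatives of the classical integrals at high frequency. We then write the subleading symbol of a commutator as a finite sum, and compare it with a cut-off version that is a time derivative. All limits and estimates are taken for the coefficient of each monomial separately.

\subsection{Step 1: second derivatives at high frequency}

\begin{lem}\label{lem:hessian}
For $F\in\cA$, put $\rho_F=\sum_{j\geq2}(\partial F/\partial H_j)\,v_{j-2}$. For fixed $n$ and $|a|\to\infty$,
\[
\partial_a\partial_{n-a}F=a^{-2}\av{z^n\rho_F}+O(|a|^{-3}).
\]
\end{lem}

\begin{proof}
A second variation of constants gives
\[
\partial_a\partial_{n-a}\Delta=\frac{\lambda^2}4\int_0^{2\pi}\!dy\,e^{\mathrm iny}\int_0^{2\pi}\!dt\,e^{\mathrm iat}\,\Psi(y+2\pi,y+t)\,\Psi(y+t,y).
\]
The product of the two $\Psi$'s is smooth for $0\leq t\leq2\pi$ and vanishes at both ends. Its $t$-derivative is $\gamma(y)$ at $t=0$ and $-\gamma(y)$ at $t=2\pi$. Integrating by parts, the inner integral is $-2\gamma(y)a^{-2}+O(|a|^{-3})$. Hence
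\[
\partial_a\partial_{n-a}\Delta=-\pi\lambda^2a^{-2}\av{z^n\gamma}+O(|a|^{-3}),
\]
and division by $-\pi\lambda\gamma^0$ proves the claim for $F=H_j$. For general $F$, the chain rule also produces terms containing $\partial_aH_i\,\partial_{n-a}H_j$. Since $\partial_aH_i$ has weight $-a$, these do not contribute to a fixed monomial when $|a|$ is large.
\end{proof}

\subsection{Step 2: the subleading symbol of a commutator}
For an even function $e\colon\ZZ\to\CC$ and finite sums $F,G\in\cS$, put
\[
\cD_e=\sum_{a,b}e(a-b)\,\ell_{a+b}\,\partial_a\partial_b,\qquad
\Phi_e(F,G)=\cD_e\{F,G\}-\{\cD_eF,G\}-\{F,\cD_eG\}.
\]
The Leibniz rule gives
\begin{align}\label{eq:Phi}
\Phi_e(F,G)={}&\sum_{a,b,i,j}U_e\,\ell_{a+i}\ell_{b+j}\,\partial_a\partial_bF\,\partial_i\partial_jG\\
&+\sum_{a,b,i}V_e\,\ell_{a+b+i}\big(\partial_a\partial_bF\,\partial_iG-\partial_a\partial_bG\,\partial_iF\big),\notag
\end{align}
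where
\begin{align*}
U_e&=(a-i)\,e(b-j)+(b-j)\,e(a-i),\\
V_e&=(a-i)\,e(a-b+i)+(b-i)\,e(a-b-i)-(a+b-i)\,e(a-b).
\end{align*}
The coefficient of a fixed monomial in \eqref{eq:Phi} consists of finitely many sums over the single index $a$. Indeed, once the factors of the monomial are distributed, the weights determine $a+b$, $a+i$ and $b+j$ in the first line, and $a+b$ and $i$ in the second.

Let $e_0(\sigma)=|\sigma|/4$. Then $U_{e_0}=0$ when $a-i$ and $b-j$ have opposite signs, and $V_{e_0}=0$ when $|a-b|\geq|i|$. Both conditions hold for large $|a|$. So \eqref{eq:Phi} defines a bilinear map $\Phi=\Phi_{e_0}$ on all of $\cS$, each coefficient of which is a finite sum.

\begin{lem}\label{lem:commutator}
For $F\in\cS^d$ and $G\in\cS^{d'}$ we have, modulo terms of order at most $d+d'-3$,
\[
[\no F,\no G]=\no{\{F,G\}+\Phi(F,G)+\tfrac c{12}\{F,G\}_0}\,.
\]
\end{lem}

\begin{proof}
By continuity we may assume that $F$ and $G$ are finite sums. Let $\sym$ be the symmetrization map. Reordering one pair of factors at a time gives $\sym F=\no{F+\cD_{e_0}F}$ modulo order $d-2$. On the other hand,
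\[
[\sym F,\sym G]=\sym\big(\{F,G\}+\tfrac c{12}\{F,G\}_0\big)
\]
modulo order $d+d'-3$. To see this, treat the central element as a generator of degree one. The antipode acts by $(-1)^r$ on symmetrized elements of degree $r$, so the commutator has no component of degree $d+d'-2$. The two formulas together give the lemma.
\end{proof}

\subsection{Step 3: removing a cut-off}
Let $\chi$ be a smooth function on $[0,\infty)$ with compact support, equal to $1$ near $0$. Put $e_\Lambda(\sigma)=e_0(\sigma)\chi(|\sigma|/\Lambda)$. The operator $\cD_{e_\Lambda}$ is defined on all of $\cS$, and \eqref{eq:Phi} holds for $e=e_\Lambda$ and all $F,G\in\cS$.

\begin{lem}\label{lem:limit}
For $F,G\in\cA$,
\[
\lim_{\Lambda\to\infty}\Phi_{e_\Lambda}(F,G)=\Phi(F,G)+\av{m(\rho_F\,D\delta G-\rho_G\,D\delta F)} .
\]
\end{lem}

\begin{proof}
Consider one of the sums over $a$ described above. For large $\Lambda$, its terms for $e_\Lambda$ and for $e_0$ differ only when $|a|$ is comparable to $\Lambda$, and there the terms for $e_0$ vanish.

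In the first line of \eqref{eq:Phi} we have $U_{e_\Lambda}=O(\Lambda^2)$, and the product of second derivatives is $O(\Lambda^{-4})$ by Lemma~\ref{lem:hessian}. The difference of the sums is therefore $O(\Lambda^{-1})$.

In the second line, put $n=a+b$ and $\sigma=a-b$. By symmetry it suffices to treat $\sigma>0$. Subtracting $\chi(\sigma/\Lambda)V_{e_0}=0$, we get
\begin{align*}
4V_{e_\Lambda}&=(a-i)(\sigma+i)\Big(\chi\big(\tfrac{\sigma+i}\Lambda\big)-\chi\big(\tfrac\sigma\Lambda\big)\Big)+(b-i)(\sigma-i)\Big(\chi\big(\tfrac{\sigma-i}\Lambda\big)-\chi\big(\tfrac\sigma\Lambda\big)\Big)\\
&=\frac{i\sigma^2}\Lambda\,\chi'\big(\tfrac\sigma\Lambda\big)+O(1).
\end{align*}
Moreover, $\partial_a\partial_bF=4\sigma^{-2}\av{z^n\rho_F}+O(\Lambda^{-3})$. The index $\sigma$ takes both signs and runs in steps of $2$. Hence $\sum_a(V_{e_\Lambda}-V_{e_0})\,\partial_a\partial_bF$ tends to
\[
i\,\av{z^n\rho_F}\int_0^\infty\chi'(t)\,dt=-i\,\av{z^n\rho_F}.
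\]
Finally, $-\sum_{n,i}i\,\ell_{n+i}\av{z^n\rho_F}\,\partial_iG=\av{m\rho_FD\delta G}$. The same holds with $F$ and $G$ exchanged.
\end{proof}

Now let $F\in\cA\cap\cS^d$. Since $\{H,F\}=0$ and $\cD_{e_\Lambda}H$ is a multiple of $\ell_0$, we have $\Phi_{e_\Lambda}(H,F)=T\cD_{e_\Lambda}F$. Since $\rho_H=1$, Lemma~\ref{lem:limit} and \eqref{eq:weightzero} give
\[
\Phi(H,F)-Y_F=\lim_{\Lambda\to\infty}T\cD_{e_\Lambda}F .
\]
The map $T\colon\cS^{d-1}\to\cS^d$ is the transpose of a linear map between the spaces of finite linear combinations of coefficient functionals. Its image is the annihilator of the kernel of that map, so it is closed under coefficientwise limits. Thus $\Phi(H,F)\in Y_F+T\cS^{d-1}$.

Write $\widehat F=\no{F+F'+\cdots}$ with $F'\in\cS^{d-1}$. By Lemma~\ref{lem:commutator} and \eqref{eq:weightzero}, we have $[\widehat H,\widehat F]=\no{\Phi(H,F)-TF'}$ modulo terms of order less than $d$. This proves Theorem~\ref{thm:anomaly}.

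\section{Proof of the classification of classical integrals}\label{sec:classification}

Here we prove Theorem~\ref{thm:classical}. We filter functionals by the number of negative modes, and diagonalize the flows on the associated graded algebra. We then decide which eigenvectors have finite degree by looking at monomials with many large modes.

\subsection{Step 1: normal coordinates}
From now on we set $\ell_0=\frac12$. This loses no information on each $\cS^d$, and it is compatible with the flows because $T_j\ell_0=0$.

Let $X^{[s]}$ be the part of a series $X$ made of the monomials with exactly $s$ factors of negative index. Let $\cB_s^w$ be the space of arbitrary linear combinations of such monomials of weight $w$, with no bound on the degree. Put $\cB=\bigoplus_{s,w}\cB^w_s$ and $B=\bigoplus_w\cB_0^w=\CC[\ell_1,\ell_2,\dots]$. The derivation $T_j$ preserves weights, so it does not decrease $s$. Its part that preserves $s$ is a derivation of $\cB$, which we also denote by $T_j$.

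Let $g(\lambda)=\sum_{N\geq0}g_Nz^N$ be the series $\sum\lambda^iv_i$ with all negative modes set to zero. It has $g_0=1$ and satisfies $ADg=\lambda\cL_gm$. For a chain $n_0<n_1<\dots<n_r$, put
\[
C(n_0,\dots,n_r)=\prod_{i=1}^r\Big(1+\frac{n_{i-1}}{n_i}\Big)\ell_{n_i-n_{i-1}} .
\]
Solving for $g_N$ recursively, with $t=1/\lambda$, gives
\begin{equation}\label{eq:gN}
g_N=\sum_{0=n_0<\dots<n_r=N}C(n_0,\dots,n_r)\prod_{i=1}^r\frac{f(n_i)}{t-f(n_i)} .
\end{equation}

\begin{defn}
For $n\geq1$, the \emph{normal coordinates} $p_n\in\cB_0^n$ and $q_n\in\cB_1^{-n}$ are
\begin{align}
p_n&=\sum_{0=n_0<\dots<n_r=n}C(n_0,\dots,n_r)\prod_{i=1}^{r-1}\frac{n^2+k}{n_i^2-n^2},\label{eq:p}\\
q_n&=\sum_{n=n_0<\dots<n_r}C(n_0,\dots,n_r)\,\ell_{-n_r}\prod_{i=1}^{r}\frac{n^2+k}{n_i^2-n^2}.\label{eq:q}
\end{align}
For a function $\varphi$ on the positive integers, put $I_\varphi=\sum_n\varphi(n)p_nq_n$.
\end{defn}

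We have $p_n=\ell_n+\cdots$ and $q_n=\ell_{-n}+\cdots$, and this change of variables is triangular. Thus $B=\CC[p_1,p_2,\dots]$, and every element of $\cB_s^w$ has a unique expansion in monomials in the $p_n$ and $q_n$. For a partition $\mu$ we write $p^\mu=\prod p_{\mu_i}$, and likewise $\ell^\mu$.

\begin{lem}\label{lem:normal}
For $j\geq2$ we have
\[
H_j^{[1]}=I_{f^{j-1}},\qquad T_jp_n=nf(n)^{j-1}p_n,\qquad T_jq_n=-nf(n)^{j-1}q_n .
\]
\end{lem}

\begin{proof}
The numbers $f(n)$ are distinct, so partial fractions in \eqref{eq:gN} give
\begin{equation}\label{eq:partial}
\sum_{j\geq2}t^{1-j}H_j^{[1]}=\sum_{N\geq1}\ell_{-N}\,g_N=\sum_{n\geq1}\frac{f(n)\,p_nq_n}{t-f(n)} .
\end{equation}
This proves the first formula.

The operator $Ev=ADv-\lambda\cL_vm$ satisfies $E[v,v']=\cL_vEv'-\cL_{v'}Ev$, as one checks directly. Put $g=g(\lambda)$, $g'=g(\lambda')$ and $T'=D_B+\sum_{j\geq2}\lambda'^{\,j-1}T_j$, where $D_B\ell_n=n\ell_n$. Then $T'm=\cL_{g'}m$ on $B$. From $Eg=0$ and $Eg'=(\lambda'-\lambda)T'm$ we obtain
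\[
E[g',g]=(\lambda-\lambda')\cL_gT'm,\qquad E(T'g)=\lambda\cL_gT'm .
\]
For generic $\lambda$, the operator $E$ is injective on power series in $z$ without constant term. Hence
\[
T'g=\frac\lambda{\lambda-\lambda'}[g',g].
\]
Take the coefficient of $z^n$ and its residue at $t=f(n)$. The residue of $g_n$ is $f(n)p_n$, and $g_N$ is regular there for $N<n$. So $T'p_n=n(1-\lambda'f(n))^{-1}p_n$, which is the second formula. Finally, $T_j$ annihilates \eqref{eq:partial}, hence each of its residues. So $T_j(p_nq_n)=0$, and the third formula follows.
\end{proof}

\subsection{Step 2: monomials with large modes}
A statement holds for \emph{generic} $y\in\ZZ_{>0}^r$ if it holds outside the zero set of a non-zero polynomial. For $S\subset\{1,\dots,r\}$ put $y_S=\sum_{i\in S}y_i$. A \emph{positive form} is a non-zero linear form with non-negative integer coefficients. Let $\cO_r$ be the ring of rational functions of $y$ whose denominator is a product of factors $L(y)+\mathrm{const}$, with $L$ a positive form.

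Let $X\in\cB_1^w$ with $w\geq0$, and expand it as
\[
X=\sum_{|\alpha|>w}\xi(\alpha)\,p^\alpha q_{|\alpha|-w},
\]
where $\alpha$ runs over partitions. Fix $r$ and a partition $\nu$, and let $X(y;\nu)$ be the coefficient in $X$ of
\[
\ell_{y_1}\cdots\ell_{y_r}\,\ell^\nu\,\ell_{w-|y|-|\nu|}.
\]
Distribute these factors among the $p$'s and the $q$, using \eqref{eq:p} and \eqref{eq:q}. For generic $y$ this gives a finite sum
\begin{equation}\label{eq:large}
X(y;\nu)=\sum R_{S,a,\mu}(y)\;\xi\big(y_{S_1}+a_1,\dots,y_{S_b}+a_b,\,\mu\big),\qquad R_{S,a,\mu}\in\cO_r .
\end{equation}
It runs over sets $S=\{S_1,\dots,S_b\}$ of $b\geq0$ disjoint non-empty subsets of $\{1,\dots,r\}$, integers $a_i\geq0$, and partitions $\mu$ with $|a|+|\mu|\leq|\nu|$. When $b=0$ we require $|\mu|>w$. The eigenvalue of $T$ on the corresponding monomial in $p$ and $q$ is
\begin{equation}\label{eq:eigenvalue}
\sum_{i=1}^b\omega(y_{S_i}+a_i)+\omega(\mu)-\omega\Big(\sum_{i=1}^b(y_{S_i}+a_i)+|\mu|-w\Big).
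\end{equation}
This is a non-constant function of $y$ if $b\geq2$, since $\omega''\neq0$. It is also non-constant if $b=1$ and $|\mu|\neq w$, since $\omega$ vanishes at infinity and is not periodic.

\subsection{Step 3: one negative mode}
We say that an element of $\cB$ has \emph{essential degree at most $d$} if it is a finite $B$-linear combination of series whose monomials have degree at most $d$. For such an $X\in\cB_1^w$ we have $X(y;\nu)=0$ when $r\geq d$ and $y$ is generic.

\begin{lem}\label{lem:onemode}
Let $X\in\cB_1^w$, $w\geq0$, be an eigenvector of $T$ of essential degree at most $d$. Then
\[
X=\sum_{|\mu|=w}p^\mu\,I_{f\cdot\psi_\mu(f)},
\]
where the $\psi_\mu$ are polynomials of degree less than $d$.
\end{lem}

\begin{proof}
For $|\mu|=w$ put $\varphi_\mu(n)=\xi(n,\mu)$. As $X$ is an eigenvector, a term of \eqref{eq:large} with non-constant eigenvalue vanishes for generic $y$. Only the terms with $b=0$, and those with $b=1$ and $|\mu|=w$, remain.

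Take $|\nu|=w$ and $r\geq d$. Then $b=0$ is excluded, and all factors of $\ell^\nu$ go to $p^\mu$. The $p^\mu$ form a basis of $\cB_0^w$. Hence each $\varphi=\varphi_\mu$ satisfies
\begin{equation}\label{eq:functional}
I_\varphi(y;\varnothing)=\sum_{\varnothing\neq S\subset\{1,\dots,r\}}R_S(y)\,\varphi(y_S)=0\qquad\text{for generic }y .
\end{equation}
By \eqref{eq:gN} and \eqref{eq:partial}, this expression is the sum over all orderings of $y_1,\dots,y_r$ of
\begin{equation}\label{eq:divided}
\prod_{i=1}^r\Big(1+\frac{n_{i-1}}{n_i}\Big)f(n_i)\;\cdot\;\sum_{i=1}^r\frac{\varphi(n_i)/f(n_i)}{\prod_{j\neq i}\big(f(n_i)-f(n_j)\big)},
\end{equation}
where $0=n_0<n_1<\dots<n_r$ are the partial sums and $1\leq j\leq r$. The coefficient $R_{\{1,\dots,r\}}$ is non-zero: by \eqref{eq:p}, it is $(|y|^2+k)^{r-1}$ times a sum of real terms of the same sign.

We claim that $\varphi$ agrees with a rational function for large arguments. Clear denominators in \eqref{eq:functional} and apply $(\mathsf d_1\cdots\mathsf d_r)^M$, where $\mathsf d_i$ is the difference operator in $y_i$. For large $M$ this kills the terms with $S\neq\{1,\dots,r\}$. Use the coordinates $n=|y|$ and $y'=(y_2,\dots,y_r)$, and write the remaining term, before differencing, as $\sum_\kappa P_\kappa(n)\varphi(n)\,y'^\kappa$ with polynomials $P_\kappa$. After differencing, we get a polynomial in $y'$ of bounded degree, with coefficients depending on $n$, that vanishes for generic $y$. For large $n$ it vanishes identically, because the lattice points of a large simplex do not lie on a hypersurface of bounded degree. Take $\kappa$ of maximal total degree with $P_\kappa\neq0$. The coefficient of $y'^\kappa$ is then the $rM$-th difference of $P_\kappa\varphi$. So $P_\kappa\varphi$ is a polynomial for large $n$, which proves the claim.

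With $\varphi$ replaced by this rational function, \eqref{eq:functional} is an identity of rational functions. Evaluate it at $y=(\tau,\dots,\tau)$ for a fixed large integer $\tau$. By \eqref{eq:divided}, the divided difference of $\varphi/f$ at the nodes $f(\tau),\dots,f(r\tau)$ vanishes for every $r\geq d$. Newton's interpolation formula gives a polynomial $\psi_\mu$ of degree less than $d$ with $\varphi_\mu=f\cdot\psi_\mu(f)$ at all multiples of $\tau$. By rationality, this holds at all large integers.

Subtract $\sum p^\mu I_{f\cdot\psi_\mu(f)}$ from $X$. The difference lies in the same eigenspace, since $\varphi_\mu\neq0$ only when $\omega(\mu)$ is the eigenvalue of $X$. It has finite essential degree by Lemma~\ref{lem:normal}. We may therefore assume that every $\varphi_\mu$ vanishes for large arguments, and we must show that $X=0$.

Now only the terms with $b=0$ remain in \eqref{eq:large}. Suppose that $X=\sum\xi_nq_n\neq0$, with $\xi_n\in B$. Take the least $n$ with $\xi_n\neq0$ and a monomial $\ell^\nu$ of $\xi_n$. For generic $y$,
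\[
X(y;\nu)=\Coeff_{\ell^\nu}\xi_n\cdot\Coeff_{\ell_{y_1}\cdots\ell_{y_r}\ell_{-n-|y|}}q_n .
\]
By \eqref{eq:q}, the last factor is $(n^2+k)^r$ times a positive number. This holds for every $r$, which contradicts the finiteness of the essential degree.
\end{proof}

\subsection{Step 4: several negative modes}
Let $\iota_n=\partial/\partial q_n$. By triangularity, $\iota_n$ is a $B$-linear combination of $\partial_{-1},\dots,\partial_{-n}$. So it preserves boundedness of the degree and does not raise the essential degree. Moreover,
\begin{equation}\label{eq:iota}
\iota_nT=(T-\omega(n))\,\iota_n .
\end{equation}

\begin{lem}\label{lem:several}
The $H_j^{[1]}$ are algebraically independent. If $X\in\cB_s^0$ has degree at most $d$ and $TX=0$, then $X=Q(H_2^{[1]},H_3^{[1]},\dots)$. Here $Q$ is a homogeneous polynomial of degree $s$, and its weighted degree is at most $d$ when $H_j^{[1]}$ is given degree $j$.
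\end{lem}

\begin{proof}
Set $\ell_n=0$ for $n\geq2$. By \eqref{eq:gN}, $H_j^{[1]}$ becomes a linear combination of the monomials $\ell_1^N\ell_{-N}$ with $N\leq j-1$, in which $\ell_1^{j-1}\ell_{1-j}$ does occur. So a non-zero polynomial of weighted degree $d'$ in the $H_j^{[1]}$ becomes a non-zero polynomial of degree $d'$. This proves the independence, and the bound on the weighted degree once $Q$ is known to exist.

The case $s=0$ is trivial. For $s\geq1$, consider
\[
\Xi(n_1,\dots,n_s)=\frac{\iota_{n_1}\cdots\iota_{n_s}X}{\prod_if(n_i)\,p_{n_i}},
\]
which takes values in the fraction field of $B$. By \eqref{eq:iota}, Lemma~\ref{lem:onemode} applies after any $s-1$ of the derivatives. It shows that the numerator is divisible by each $p_{n_i}$, and that $\Xi$ is a polynomial of degree less than $d$ in each $f(n_i)$ separately. By interpolation, $\Xi$ is a polynomial in $f(n_1),\dots,f(n_s)$.

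When the $n_i$ are distinct, the numerator is divisible by $\prod p_{n_i}$ and has the same weight, so $\Xi\in\CC$. Hence the polynomial $\Xi$ has complex coefficients. Since
\[
X=\frac1{s!}\sum_{n_1,\dots,n_s}\Xi(n_1,\dots,n_s)\prod_if(n_i)\,p_{n_i}q_{n_i},
\]
the existence of $Q$ follows from Lemma~\ref{lem:normal}.
\end{proof}

\begin{cor}\label{cor:subtract}
Let $X\in\cS^d$ satisfy $(TX)^{[s']}=0$ for all $s'<s$. Then there is $G\in\cA\cap\cS^d$ with $(X-G)^{[s']}=0$ for all $s'<s$.
\end{cor}

\begin{proof}
If the first non-zero $X^{[s']}$ has $s'<s$, apply Lemma~\ref{lem:several} to it. Subtract $Q(H_2,H_3,\dots)$, made homogeneous of degree $d$ by powers of $2\ell_0$. Since $H_j^{[0]}=0$, this raises $s'$, and we repeat.
\end{proof}

Taking $s=d+1$ shows that the kernel of $T$ is $\cA$. A homogeneous relation among $\ell_0$ and the $H_j$ would give, at $\ell_0=\frac12$ and at its lowest degree in the $H_j$, a relation among the $H_j^{[1]}$. This proves Theorem~\ref{thm:classical}.

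\section{Proof of the non-triviality of the anomaly}\label{sec:nonexact}

Here we prove Theorem~\ref{thm:nonexact}. We assume that $F\in\cA\cap\cS^d$ is not in $\CC[\ell_0,H]$ and that $TX=Y_F$ with $X\in\cS^{d-1}$. After a reduction to one negative mode, we show that a resonance of five waves creates a pole in the coefficients of $X$. We then show that nothing can cancel this pole.

\subsection{Step 1: reduction to one negative mode}
At $\ell_0=\frac12$ write $F=P(H_2,H_3,\dots)$. Let $s$ be the least degree of a monomial of $P$ that involves some $H_j$ with $j\geq3$, and let $P_s$ be the part of $P$ of degree $s$. Since $H_j^{[0]}=Y_j^{[0]}=0$, we have $Y_F^{[s']}=0$ for $s'<s$. By Corollary~\ref{cor:subtract}, we may assume the same for $X$. Then
\[
TX^{[s]}=\sum_{j\geq3}\frac{\partial P_s}{\partial H_j}\big(H_2^{[1]},H_3^{[1]},\dots\big)\,Y_j^{[1]}\qquad\text{in }\cB .
\]

For a partition $\mu_0=(n_1,\dots,n_{s-1})$ put $\iota=\iota_{n_1}\cdots\iota_{n_{s-1}}$. By Lemma~\ref{lem:normal}, $\iota$ sends the factor in front of $Y_j^{[1]}$ to $c_jp^{\mu_0}$ with $c_j\in\CC$. One of these factors is non-zero by Lemma~\ref{lem:several}, so we can choose $\mu_0$ such that not all $c_j$ vanish. Put $w=|\mu_0|$ and $X'=\iota X^{[s]}\in\cB_1^w$. Then $X'$ has bounded degree, and \eqref{eq:iota} gives
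\begin{equation}\label{eq:reduced}
\big(T-\omega(\mu_0)\big)X'=p^{\mu_0}\,Y+Z,\qquad Y=\sum_{j\geq3}c_jY_j^{[1]} .
\end{equation}
Here $Z$ collects the terms in which a derivative falls on some $Y_j^{[1]}$. It is a finite $B$-linear combination of the $H_i^{[1]}$.

\subsection{Step 2: the five-wave resonance}
For $x\in\ZZ_{>0}^4$, $a\in\ZZ_{\geq0}^4$ and a partition $\mu$, consider the monomial
\[
p_{x_1+a_1}\cdots p_{x_4+a_4}\,p^\mu\,q_{|x|+|a|+|\mu|}.
\]
Let $\eta_{a,\mu}(x)$ be its coefficient in $Y$, and let
\[
\Omega_{a,\mu}(x)=\sum_{i=1}^4\omega(x_i+a_i)+\omega(\mu)-\omega\big(|x|+|a|+|\mu|\big)
\]
be its eigenvalue. We drop the indices when $(a,\mu)=(0,\varnothing)$. Let $\mathcal V$ be the set of vectors $\mathbf e_i$ and $\mathbf e_i-\mathbf e_j$, $i<j$, in $\ZZ^4$.

\begin{prop}\label{prop:resonance}
For generic $x$, each $\eta_{a,\mu}$ is given by an element of $\cO_4$. There is an irreducible hypersurface $\Pi\subset\CC^4$ with the following properties.
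\begin{enumerate}[(i)]
\item No element of $\cO_4$ has a pole along $\Pi$.
\item The function $\Omega_{a,\mu}$ vanishes on $\Pi$ if and only if $(a,\mu)=(0,\varnothing)$.
\item The function $\eta$ does not vanish identically on $\Pi$.
\item No non-zero multiple of a vector of $\mathcal V$ translates $\Pi$ to itself.
\end{enumerate}
\end{prop}

The proof is given in Section~\ref{sec:technical}.

Apply \eqref{eq:large} to $X'$ with $r=4$, $y=x$ and $\ell^\nu=\ell_1^{w+l}$, where $l$ exceeds the degree of $X'$. The left hand side is zero. Consider first the terms with $b=4$. The series $Z$ does not contribute to them for generic $x$, because each of its monomials has at most one factor $p_n$ with large $n$. The eigenvalue \eqref{eq:eigenvalue} is non-constant. So \eqref{eq:reduced} shows that, for generic $x$, the coefficient $\xi(x+a,\mu')$ vanishes unless $\mu'=\mu_0\cup\mu$ for some $\mu$, and that
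\[
\xi(x+a,\mu_0\cup\mu)=\frac{\eta_{a,\mu}(x)}{\Omega_{a,\mu}(x)} .
\]
The sum of the terms with $b=4$ is therefore a rational function $R(x)$. By (i) and (ii), only the term with $(a,\mu)=(0,\varnothing)$ can have a pole along $\Pi$. With $N=|x|$, this term is
\[
\Coeff_{\ell_1^w}p^{\mu_0}\cdot\prod_{i=1}^l\frac{(2N+2i-1)(N^2+k)}{i\,(N+i)(2N+i)}\cdot\frac{\eta(x)}{\Omega(x)} .
\]
The first factor is non-zero, since a single chain contributes $\ell_1^n$ to $p_n$. The product is a unit of $\cO_4$. By (i)--(iii), the function $R$ has a pole along $\Pi$.

\subsection{Step 3: the remaining terms}
In a term of \eqref{eq:large} with $b\leq3$, either some index lies in no $S_i$, or two indices lie in the same $S_i$. So its factor $\xi$, as a function of $x$, is invariant under translation by some $\mathbf v\in\mathcal V$. The product of such a function with a polynomial is killed by a power of the difference operator $\mathsf d_{\mathbf v}$.

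Let $Q$ be a polynomial, invertible in $\cO_4$, that clears the denominators of the coefficients of these terms. For large $M$ we obtain
\begin{equation}\label{eq:killed}
\Big(\prod_{\mathbf v\in\mathcal V}\mathsf d_{\mathbf v}^{\,M}\Big)(QR)=0 .
\end{equation}
This holds for generic $x$, hence as an identity of rational functions.

Suppose that a rational function has a pole along an integer translate of $\Pi$, and let $\mathbf v\in\mathcal V$. By (iv), the translates of this pole by the multiples of $\mathbf v$ are distinct, and only finitely many of them are poles. An extreme one cannot cancel in the difference. So $\mathsf d_{\mathbf v}$ of the function again has a pole along an integer translate of $\Pi$. Since $QR$ has a pole along $\Pi$, this contradicts \eqref{eq:killed}, and Theorem~\ref{thm:nonexact} follows.

\section{Proof of the technical statements}\label{sec:technical}

It remains to prove Proposition~\ref{prop:resonance}. For $x=(x_1,\dots,x_4)$ put $x_5=-|x|$. The \emph{amplitude} of a series $G$ of weight zero is the coefficient of $p_{x_1}p_{x_2}p_{x_3}p_{x_4}q_{|x|}$ in $G^{[1]}$, for generic $x$.

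Let $W=m\log(2m)$, expanded as a power series in the $\ell_n$ with $n\neq0$. Denote by $\eta_j$, $\kappa$ and $\kappa_j$ the amplitudes of $Y_j$, $\av W$ and $\av{v_{j-2}W}$. Thus $\eta=\sum c_j\eta_j$.

\subsection{Rationality of the coefficients}

\begin{lem}\label{lem:rational}
For generic $x$, the functions $\eta_{a,\mu}$, $\eta_j$, $\kappa$ and $\kappa_j$ are given by elements of $\cO_4$.
\end{lem}

\begin{proof}
Call a function on $\ZZ_{>0}^r$ regular if it is a polynomial divided by a product of factors $L$ and $L^2+k$, with $L$ a positive form. Let $G$ be one of $Y_j$, $\av W$ and $\av{v_{j-2}W}$. We claim that the value of $\partial_{y_1}\cdots\partial_{y_r}\partial_{-|y|}G$ at $m=\frac12$ is a regular function of $y$.

Both $Du$ and $W$ vanish at $m=\frac12$, so only a proper subset of the derivatives can fall on $v_{j-2}$. Every non-empty proper subset of $y_1,\dots,y_r,-|y|$ has sum $\pm L(y)$ for a positive form $L$. The recursion $ADv_i=\cL_{v_{i-1}}m$ computes the corresponding derivatives of $v_i$ by dividing by factors $L(L^2+k)$. This proves the claim.

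By \eqref{eq:p} and \eqref{eq:q}, the derivatives of the normal coordinates at $m=\frac12$ are regular as well. The chain rule gives the same for the inverse change of variables, and then for the derivatives of $G^{[1]}$ with respect to the normal coordinates. Substituting $y=(x+a,\mu)$ gives the lemma.
\end{proof}

\subsection{A logarithmic primitive}
Put $\Omega_j=\sum_{i=1}^5x_if(x_i)^{j-1}$, so that $\Omega_2=\Omega$.

\begin{lem}\label{lem:log}
For $j\geq3$ we have $\Omega\,\kappa_j=\Omega_j\,\kappa+2\eta_j$.
\end{lem}

\begin{proof}
Differentiate the identity $\av{\delta\Delta\cdot\cL_um}=0$ in a direction $\dot m$, and let $\dot u$ be the variation of $u$. Using the symmetry of second derivatives and \eqref{eq:parts}, we get
\[
\av{\dot m\,T\delta\Delta}-\av{\dot m\,[u,\delta\Delta]}-\av{\dot u\,\cL_{\delta\Delta}m}=0 .
\]
By \eqref{eq:lenard}, the last average is $\lambda^{-1}\av{\dot m\,D\delta\Delta}$. Hence $Tv_{j-2}=[u,v_{j-2}]+Dv_{j-1}$.

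Next, $T_jW=\cL_{v_{j-1}}W+2mDv_{j-1}$. Together with \eqref{eq:parts} and \eqref{eq:weightzero}, this gives
\[
T\av{v_{j-2}W}=\av{WDv_{j-1}}+2Y_j,\qquad T_j\av W=\av{WDv_{j-1}} .
\]
All these series vanish when the negative modes are zero. Take amplitudes and use Lemma~\ref{lem:normal}.
\end{proof}

\subsection{One value of the amplitude}
Let $\theta_\pm=(-3\pm\sqrt5)/2$, so that $\theta_++\theta_-=-3$ and $\theta_+\theta_-=1$. We use the point
\[
x^*=(1,1,1,\theta_+),\qquad x_5^*=\theta_- .
\]
No positive form vanishes at $x^*$, and $\sum_{i=1}^51/x_i^*=0$.

\begin{lem}\label{lem:value}
For $k=0$ we have $\eta_3(x^*)=15/8$.
\end{lem}

\begin{proof}
Let $\mathcal E=\CC[\varepsilon_1,\dots,\varepsilon_5]/(\varepsilon_1^2,\dots,\varepsilon_5^2)$. Equip it with the derivations $D\varepsilon_i=x_i\varepsilon_i$ and $T\varepsilon_i=\omega_i\varepsilon_i$, where $\omega_i=1/x_i$. For generic integer $x$, send $p_{x_i}$ to $\varepsilon_i$, send $q_{|x|}$ to $\varepsilon_5$, and send the other normal coordinates to zero. A monomial of $\mathcal E$ that contains $\varepsilon_5$ has non-positive weight, and $\varepsilon_5^2=0$. So the terms of the flow that were discarded in passing to $\cB$ map to zero. The images of $m$ and $u$ at $z=1$ therefore satisfy
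\[
m=\tfrac12+\sum\varepsilon_i+\cdots,\qquad D^2u=m-\tfrac12,\qquad Tm=2mDu+uDm .
\]
Moreover, $-2\eta_3$ is the coefficient of $\varepsilon_1\cdots\varepsilon_5$ in $(Du)^3$. All coefficients are regular in the sense of the proof of Lemma~\ref{lem:rational}, so we may specialize to $x=x^*$.

Write $2m=e^{2\phi}$, and put $\widetilde D=e^{-\phi}D$ and $\nabla=T-uD$. The equations become
\[
\nabla\phi=Du,\qquad[\nabla,\widetilde D]=0,\qquad\widetilde D\nabla\phi=\sinh\phi .
\]
No non-empty proper subset of $x_1^*,\dots,x_5^*$ has sum zero. So $x_i$ is a simple eigenvalue of $\widetilde D$ on the ideal $\varepsilon_i\mathcal E$. Let $\tilde\varepsilon_i=\varepsilon_i+\cdots$ be the eigenvector. Then $\nabla\tilde\varepsilon_i=\omega_i\tilde\varepsilon_i$.

Put $d_{ij}=(x_i+x_j)(\omega_i+\omega_j)-1$. It equals $3$ for a pair $(1,1)$, equals $-2$ for a pair $(1,\theta_\pm)$, and equals $8$ for the pair $(\theta_+,\theta_-)$. The operator $\widetilde D\nabla-1$ has eigenvalue $d_{ij}$ both on $\tilde\varepsilon_i\tilde\varepsilon_j$ and on the complementary product. The sinh-Gordon equation thus gives
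\[
\phi=\sum_i\tilde\varepsilon_i+\sum_{i<j}\frac1{d_{ij}}\prod_{l\neq i,j}\tilde\varepsilon_l+\text{terms of degree at least }4 .
\]

The functional $G\mapsto\Coeff_{\varepsilon_1\cdots\varepsilon_5}(Ge^\phi)$ vanishes on the image of $\widetilde D$. On the maximal ideal it is therefore the coefficient of $\tilde\varepsilon_1\cdots\tilde\varepsilon_5$. Applying it to $G=(\nabla\phi)^3e^{-\phi}$, we find
\[
-2\eta_3(x^*)=6\sum_{i<j<l}\omega_i\omega_j\omega_l-6\sum_{i<j}\frac{\omega_i\omega_j(\omega_i+\omega_j)}{d_{ij}}
=6\cdot(-5)-6\Big(2-6-\frac38\Big)=-\frac{15}4 .\qedhere
\]
\end{proof}

\subsection{The resonance hypersurface}
We now finish the proof of Proposition~\ref{prop:resonance}, whose first assertion is contained in Lemma~\ref{lem:rational}. For a non-zero rational function $R$, let $R^\circ$ be its leading homogeneous part at infinity. For $R\in\cO_4$, the function $R^\circ$ is defined at $x^*$.

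The leading part $\Omega^\circ=\sum_{i=1}^51/x_i$ vanishes at $x^*$. So the numerator of $\Omega$ has an irreducible factor whose top degree form vanishes at $x^*$. Let $\Pi$ be the zero set of this factor. A polynomial whose top degree form is non-zero at $x^*$ is not divisible by the factor. This proves (i), and gives the following test:
\begin{equation}\label{eq:test}
\text{if }R\in\cO_4\text{ and }R^\circ(x^*)\neq0,\text{ then }R\text{ does not vanish identically on }\Pi .
\end{equation}

For (ii), let $(a,\mu)\neq(0,\varnothing)$ and apply \eqref{eq:test} to $\Omega_{a,\mu}-\Omega$. If $\omega(\mu)\neq0$, this constant is the leading part. Otherwise the leading part is $(|a|+|\mu|)/x_5^2-\sum a_i/x_i^2$, and its value at $x^*$ is
\[
(|a|+|\mu|)\,\theta_+^2-a_4\,\theta_-^2-a_1-a_2-a_3 .
\]
The coefficient of $\sqrt5$ in this number is $-\frac32(|a|+|\mu|+a_4)\neq0$.

For (iii), Lemma~\ref{lem:log} shows that on $\Pi$ we have
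\[
2\eta_3=-\kappa\,\Omega_3,\qquad 2\eta=-\kappa\sum_{j\geq3}c_j\Omega_j .
\]
Give $k$ degree $2$. By \eqref{eq:p}, \eqref{eq:q} and $Y_3=-\frac12\av{(Du)^3}$, the amplitude $\eta_3$ is a homogeneous rational function of $(x,k)$ of degree $-3$. Hence $\eta_3^\circ$ is its value at $k=0$. By Lemma~\ref{lem:value} and \eqref{eq:test}, $\eta_3$ does not vanish identically on $\Pi$, so neither does $\kappa$. Now let $j\geq3$ be the least index with $c_j\neq0$. The leading part of the last sum is $c_j\sum_{i=1}^5x_i^{3-2j}$. Its value at $x^*$ is
\[
c_j\big(3+\theta_+^{2j-3}+\theta_-^{2j-3}\big),
\]
which is non-zero because $\theta_+^{2j-3}+\theta_-^{2j-3}\leq-18$. Another application of \eqref{eq:test} proves (iii).

For (iv), suppose that a non-zero multiple of $\mathbf v\in\mathcal V$ preserves $\Pi$. Being algebraic, $\Pi$ is then invariant under the whole line $\CC\mathbf v$. Translation by $t\mathbf v$ replaces two of the five coordinates, $x_i$ and $x_j$, by $x_i+t$ and $x_j-t$, and fixes the others. So for a general point of $\Pi$, the function
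\[
\omega(x_i+t)+\omega(x_j-t)=-(x_i+x_j)\,t^{-2}+O(t^{-3})
\]
is constant in $t$. Thus $x_i+x_j$ vanishes on $\Pi$. Since $x_i^*+x_j^*\neq0$, this contradicts \eqref{eq:test}, and Proposition~\ref{prop:resonance} is proved.

\end{document}
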